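\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[a4paper,scale=0.76]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of localisation in resonator crystals]
{A short proof of Anderson localisation in resonator crystals with long-range interactions}
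\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ammari, Fu, Jing, Qiu, and Uhlmann that a random capacitance operator is spectrally and dynamically localised near its upper edge at every disorder strength $W>0$. We raise the potential on the rare cubes that carry a low eigenvalue, and expand the Green's function once around the resulting operator, which always has a spectral gap. A single resampling closes the estimate. No finite-volume localisation criterion is used, and the maximum of the Bloch symbol is not analysed. The reflection symmetry assumed in the original theorem is therefore unnecessary. The same argument gives the explicit weak-disorder window, with a decay rate proportional to $W$. We also derive the concentration of individual modes of finite clusters, uniformly in the contrast.
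\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}

At subwavelength frequencies, a crystal of high-contrast resonators is modelled by a discrete operator, the capacitance operator, which couples every pair of resonators. Random material parameters turn its eigenvalue problem into a long-range Anderson model with multiplicative disorder. We show that band-edge localisation for this model has a short and direct proof.

Ammari, Davies, and Hiltunen \cite{ADH} study localisation in resonator arrays through the capacitance formulation, and chains are treated in \cite{ABQU,AQ}. For fully periodic geometries in dimensions two and three, Ammari, Fu, Jing, Qiu, and Uhlmann \cite{AFJQU} prove spectral and dynamical localisation near the upper edge at every positive disorder, and transfer it to finite clusters. Their work is our starting point. They assume that the resonator is invariant under all coordinate reflections, and use unique continuation and the Hopf lemma to show that the Bloch symbol has a unique nondegenerate maximum. A comparison with the discrete Laplacian, Neumann bracketing, and Temple's inequality then give an initial-scale estimate. Together with a Wegner estimate, this verifies the finite-volume criterion of Aizenman, Schenker, Friedrich, and Hundertmark \cite{ASFH}, which is quoted for the passage to all scales.

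Let $C$ be the capacitance operator and $c_M$ the maximum of its symbol; the definitions are in Section~\ref{sec:model}. The random operator is
\[
 H=M^{-1/2}CM^{-1/2},\qquad M=\diag(1+W\xi_n),
\]
with independent variables $\xi_n$ uniform on $[0,1]$. Fix $0<a<1/2$. For every $W>0$, and with no symmetry assumption, Theorem~\ref{thm:main} proves localisation on
\[
 I_W=\Bigl(\frac{c_M}{1+a\min\{W,W_a\}},\,c_M\Bigr),
\]
where $W_a>0$ depends only on $a$ and the geometry. The averaged eigenfunction correlator decays exponentially, uniformly over all truncations. Almost surely, the spectrum in $I_W$ is pure point and simple, with exponentially decaying eigenfunctions. This contains the main localisation theorem \cite[Theorem~6.1]{AFJQU}. It also contains the weak-disorder theorem \cite[Theorem~7.1]{AFJQU}, which has a separate proof there.

The core of the argument is Section~\ref{sec:edge}, and it has three steps. First, a trace inequality shows that a large cube rarely carries an eigenvalue near the edge. This needs only that the symbol is analytic and nonconstant. Second, we add a constant potential on the union of the exceptional cubes. The modified operator has a gap for \emph{every} configuration, so its Green's function obeys a deterministic exponential bound. Third, one resolvent identity and one resampling bound a weighted fractional moment by a constant plus half of itself. These steps replace the analysis of the maximum, the bracketing argument, and the finite-volume criterion. The passage to correlators is then a change of variable, and simplicity follows by a countability argument. Apart from basic functional analysis and the Poincar\'e inequality, the proof quotes three classical facts: the Weierstrass preparation theorem, the Golden--Thompson inequality, and Wiener's theorem. Each is stated where it is used.

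Several of the ingredients are borrowed. Fractional moments and their a priori bounds are due to Aizenman and Molchanov \cite{AM}. Aizenman \cite{Aiz} expands around the unperturbed operator at energies outside its spectrum. Our third step is modelled on that argument, with a random reference operator. Resampling is used in \cite{AENSS}; see also \cite[Section~7]{Stolz}. The second step combines a form of the IMS localisation formula \cite{CFKS} with the Combes--Thomas argument \cite{CT}. The trace computation in the first step is Oliveira's version \cite{Oliveira} of the method of Ahlswede and Winter \cite{AW}. Random-matrix bounds for a potential placed between free resolvents appear, at bulk energies, in the work of Black, Drogin, and Hern\'andez; see \cite[Section~1.2]{BDH} and the references there. The correlator estimate follows the rank-one method of \cite{SW,Aiz,ASFH}, which is adapted to material disorder in \cite{AFJQU}. Almost-sure simplicity in the Anderson model is a theorem of Simon \cite{Simon}.

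For additive lattice models, Klopp \cite{Klopp} obtains weak-disorder windows that approach the mean of the potential. That work assumes nondegenerate extrema of the symbol, as does \cite{LSZ}. Degenerate edges are treated by other methods in dimension one \cite{GRM} and in the continuum \cite{ST}.

The paper has two parts. Part~\ref{part:infinite} is the complete proof of the localisation theorem. Part~\ref{part:finite} derives the finite-cluster theorem \cite[Theorem~15.3]{AFJQU}, again without symmetry. There we keep the mode-matching strategy of \cite{AFJQU} and shorten its ingredients. We do not revisit the results of that paper on interior energies or the density of states.

\part{The infinite crystal}\label{part:infinite}

\section{The random capacitance operator}\label{sec:model}

We adopt the model and normalisation of \cite{AFJQU}. Let $d\in\{2,3\}$ and $Y=(-1/2,1/2)^d$. The resonator $D\Subset Y$ is any nonempty connected open set with Lipschitz boundary. For $\alpha\in Y^*=\R^d/(2\pi\Z)^d$, let $H^1_\alpha(Y)$ consist of the functions $e^{i\alpha\cdot x}w$ with $w\in H^1(Y)$ periodic. The Bloch symbol and its Fourier coefficients are
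\begin{equation}\label{eq:symbol}
 c(\alpha)=\frac1{|D|}\min_{\substack{u\in H^1_\alpha(Y)\\ u=1\text{ in }D}}\int_Y|\nabla u|^2,
 \qquad
 c_r=\fint_{Y^*}c(\alpha)e^{-ir\cdot\alpha}\dd\alpha .
\end{equation}
The capacitance operator $C$ on $\ell^2(\Z^d)$ has entries $C(x,y)=c_{x-y}$. Conjugating $u$ shows that $c$ is even. Hence $C$ is real and symmetric, and $0\le C\le c_M:=\max c$.

Let $W>0$, and let $(\xi_n)_{n\in\Z^d}$ be independent and uniform on $[0,1]$. Put
\[
 \Xi=\diag(\xi_n),\qquad m_n=1+W\xi_n,\qquad M=\diag(m_n),\qquad H=M^{-1/2}CM^{-1/2}.
\]
With $q=M^{-1/2}\psi$, the equation $H\psi=E\psi$ becomes $Cq=EMq$. We write $\EE_U$ for the average over $(\xi_n)_{n\in U}$ with the other variables fixed, and $\EE_y$ when $U=\{y\}$. The coordinate vectors are denoted by $\delta_n$.

For $\Lambda\subset\Z^d$, the subscript $\Lambda$ denotes compression to $\ell^2(\Lambda)$. For finite $\Lambda$, the matrices $C_\Lambda$ and $H_\Lambda$ are the truncated matrices of \cite{AFJQU}. The eigenfunction correlator on an open interval $I$ is
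\begin{equation}\label{eq:Q}
 Q_\Lambda(x,y;I)=\sup_{|F|\le\one_I}\bigl|\ip{\delta_x}{F(H_\Lambda)\delta_y}\bigr|\le1,
\end{equation}
where $F$ is Borel. This is the total variation on $I$ of a spectral measure, so the supremum may be restricted to a fixed countable family in $C_c(I)$.

\section{Deterministic properties of the symbol}\label{sec:deterministic}

The geometry enters Part~\ref{part:infinite} only through the following two bounds. The first is known \cite[Proposition~3.2]{AFJQU}; we include a brief proof.

\begin{proposition}\label{prop:symbol}
There are $\gamma,T_1,J\in(0,\infty)$ and $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:inputs}
 \sum_{r\in\Z^d}|c_r|\,|r|_1e^{\gamma|r|_1}\le T_1,
 \qquad
 \fint_{Y^*}\bigl(c_M-c(\alpha)\bigr)^{-\kappa}\dd\alpha\le J.
\end{equation}
\end{proposition}

\begin{proof}
We use the Poincar\'e inequality in the form
\begin{equation}\label{eq:Poincare}
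 \|u\|_{L^2(Y)}\le C_P\|\nabla u\|_{L^2(Y)}
 \qquad\text{for }u\in H^1(Y)\text{ with }\int_Du=0.
\end{equation}
Fix $\chi\in C_c^\infty(Y)$ equal to one on $D$, and let $\mathscr H$ be the space of periodic $H^1$ functions vanishing in $D$. The competitors in \eqref{eq:symbol} are $\chi+e^{i\alpha\cdot x}w$ with $w\in\mathscr H$. The operator $\mathcal T_\alpha w=\nabla(e^{i\alpha\cdot x}w)$ from $\mathscr H$ to $L^2(Y;\C^d)$ is real analytic in $\alpha\in\R^d$, and it is bounded below by \eqref{eq:Poincare}. The least-squares formula
\begin{equation}\label{eq:least-squares}
 |D|\,c(\alpha)=\min_{w}\|\nabla\chi+\mathcal T_\alpha w\|^2
 =\|\nabla\chi\|^2-\ip{\mathcal T_\alpha^*\nabla\chi}{(\mathcal T_\alpha^*\mathcal T_\alpha)^{-1}\mathcal T_\alpha^*\nabla\chi}
\end{equation}
shows that $c$ is real analytic on the torus. Its Fourier coefficients therefore decay exponentially, which is the first bound.

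The only function with zero energy that equals one in $D$ is $u\equiv1$. Thus $c$ vanishes exactly at $\alpha=0$, and $c_M-c$ is not identically zero near any point. At a zero of $c_M-c$, rotate the coordinates so that it vanishes to a finite order $n$ in the variable $\alpha_1$. The Weierstrass preparation theorem states that it is then locally the product of a nonvanishing analytic function and a monic polynomial $\prod_{j=1}^n(\alpha_1-z_j)$, whose roots $z_j\in\C$ depend only on the other variables. We have
\[
 \prod_{j=1}^n|\alpha_1-z_j|^{-1/(2n)}\le\frac1n\sum_{j=1}^n|\alpha_1-z_j|^{-1/2},
\]
and the integral of the right side over a bounded interval is bounded independently of the roots. Hence $(c_M-c)^{-1/(2n)}$ is integrable near the point. Take a finite cover of the zero set and the smallest of the exponents.
\end{proof}

\section{Fractional moments near the upper band edge}\label{sec:edge}

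We prove exponential decay of a fractional moment of the Green's function at a fixed real energy $E>0$. Throughout this section $\Lambda$ is an arbitrary finite set. Put $K=c_M-C\ge0$ and $g=EW$, and define
\begin{equation}\label{eq:pencil}
 \mathscr A=EM-C=K+g\Xi-(c_M-E),\qquad G=G_\Lambda=\mathscr A_\Lambda^{-1}.
\end{equation}
The inverse exists almost surely, since the determinant is a nonzero polynomial in $\xi$. It is real and symmetric.

\subsection{Dependence on one material variable}

Fix $y\in\Lambda$ and put $\Lambda'=\Lambda\setminus\{y\}$. Whenever $G_{\Lambda'}$ exists, set
\begin{equation}\label{eq:phi}
 \phi_E=\delta_y+G_{\Lambda'}\one_{\Lambda'}C\delta_y,\qquad f(E)=E^{-1}(C\phi_E)(y).
\end{equation}
Neither quantity depends on $m_y$. By construction $\mathscr A_\Lambda\phi_E$ vanishes on $\Lambda'$, so
\begin{equation}\label{eq:Schur}
 \mathscr A_\Lambda\phi_E=E\bigl(m_y-f(E)\bigr)\delta_y,
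 \qquad
 G(x,y)=\frac{\phi_E(x)}{E(m_y-f(E))}.
\end{equation}

\begin{lemma}[A priori bound]\label{lem:apriori}
For all $u,v\in\Lambda$, we have $\EE_{\{u,v\}}|gG(u,v)|^{1/2}\le6$.
\end{lemma}

\begin{proof}
By \eqref{eq:Schur}, $gG(u,u)=(\xi_u-z)^{-1}$ with $z\in\R$ independent of $\xi_u$. Hence $\EE_u|gG(u,u)|^{1/2}\le2\sqrt2<3$, in every finite set containing $u$. For $u\ne v$, block inversion gives
\[
 G(u,v)^2=G(u,u)\bigl(G(v,v)-G_{\Lambda\setminus\{u\}}(v,v)\bigr).
\]
Multiply by $g^2$, take fourth roots of the absolute values, and apply the Cauchy--Schwarz inequality to each of the two products.
\end{proof}

\subsection{Bad cubes are rare}

Fix $a\in(0,1/2)$. For a small parameter $t>0$, put
\begin{equation}\label{eq:parameters}
 \beta=\frac{1/2-a}{3},\qquad \eta=\beta t,\qquad L=\lceil T_1/\eta\rceil .
\end{equation}
We always take $t$ small enough that $\eta\le T_1$ and $2L\ge1/\gamma$. A \emph{cube} is any translate $B$ of $\{1,\dots,L\}^d$ in $\Z^d$. We call it \emph{good} if $(K+t\Xi)_B\ge t/2-\eta$, and \emph{bad} otherwise.

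\begin{lemma}\label{lem:rare}
Each cube is bad with probability at most $L^d\exp\bigl(-2\beta^2/(J\eta^\kappa)\bigr)$.
\end{lemma}

\begin{proof}
The operator $R=\eta(K+\eta)^{-1}$ satisfies $0\le R\le\Id$. By \eqref{eq:inputs}, all its diagonal entries equal
\[
 \rho:=\fint_{Y^*}\frac{\eta\dd\alpha}{c_M-c(\alpha)+\eta}\le J\eta^\kappa .
\]
For $n\in B$, let $V_n=R^{1/2}\one_{\{n\}}R^{1/2}$ and $\zeta_n=1/2-\xi_n$. Then
\[
 X:=\sum_{n\in B}\zeta_nV_n=R^{1/2}(\tfrac12-\Xi)\one_BR^{1/2},
 \qquad
 \sum_{n\in B}V_n^2=\rho\,R^{1/2}\one_BR^{1/2}\le\rho .
\]
If $X\le\beta$, then $t(\frac12-\Xi)\one_B\le t\beta R^{-1}=K+\eta$, and compression shows that $B$ is good.

Regard the $V_n$ as matrices on the $L^d$-dimensional space $R^{1/2}\ell^2(B)$. For $\lambda>0$, put $Z_n=\lambda\zeta_nV_n-\lambda^2V_n^2/8$. Since $\EE e^{\zeta_nx}\le\cosh(x/2)\le e^{x^2/8}$ for real $x$, we have $\EE e^{Z_n}\le\Id$. The Golden--Thompson inequality \cite{Golden,Thompson} states that $\Tr e^{Z+Z'}\le\Tr(e^Ze^{Z'})$ for Hermitian matrices. Using it to remove one independent summand at a time, we obtain
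\[
 \EE\Tr\exp\sum_{n\in B}Z_n\le\Tr\Id=L^d.
\]
If $X$ has an eigenvalue above $\beta$, the trace on the left is at least $\exp(\lambda\beta-\lambda^2\rho/8)$. Choose $\lambda=4\beta/\rho$ and apply Markov's inequality.
\end{proof}

\subsection{A reference operator with a gap}

Let $S\subset\Z^d$ be the union of all bad cubes. For the rest of this section we assume that
\begin{equation}\label{eq:range}
 EW\ge t,\qquad c_M-E\le at.
\end{equation}

\begin{lemma}\label{lem:gap}
For every configuration, $\widetilde G=(\mathscr A+t\one_S)_\Lambda^{-1}$ exists and
\[
 |t\widetilde G(x,y)|\le\frac2\beta\,e^{-|x-y|_1/(2L)}\qquad(x,y\in\Lambda).
\]
\end{lemma}

\begin{proof}
Let $\mathcal K=K+t\Xi+t\one_S$. Every cube, good or bad, satisfies $\mathcal K_B\ge t/2-\eta$. Each site lies in $L^d$ cubes, so
\[
 \overline{\mathcal K}:=L^{-d}\sum_B\one_B\mathcal K\one_B\ge t/2-\eta .
\]
The entries of $\overline{\mathcal K}$ are $\mathcal K(x,y)\prod_j(1-|x_j-y_j|/L)_+$. They differ from those of $\mathcal K$ by at most $|c_{x-y}|\,|x-y|_1/L$. The Schur test gives $\|\mathcal K-\overline{\mathcal K}\|\le T_1/L\le\eta$. By \eqref{eq:pencil} and \eqref{eq:range},
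\[
 \mathscr A+t\one_S\ge\mathcal K-at\ge t/2-2\eta-at=\eta .
\]
The compression to $\Lambda$ has the same lower bound. Conjugating it by the weight $e^{|\,\cdot\,-y|_1/(2L)}$ changes it in norm by at most
\[
 \sum_r|c_r|\bigl(e^{|r|_1/(2L)}-1\bigr)\le\frac{T_1}{2L}\le\frac\eta2 .
\]
The conjugated matrix therefore has an inverse of norm at most $2/\eta$. The $(x,y)$ entry of this inverse is $e^{|x-y|_1/(2L)}\widetilde G(x,y)$.
\end{proof}

\subsection{Closing the estimate}

We now remove the added potential. Put $b=(2/\beta)^{1/4}$ and $\mu=1/(16L)$.

\begin{proposition}[Uniform fractional-moment bound]\label{prop:FM}
There is $t_a>0$, depending only on $a$, $d$, and the constants in \eqref{eq:inputs}, with the following property. If $0<t\le t_a$ and \eqref{eq:range} holds, then
\[
 \EE|tG_\Lambda(x,y)|^{1/4}\le2b\,e^{-\mu|x-y|_1}
\]
for every finite $\Lambda$ and all $x,y\in\Lambda$.
\end{proposition}

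\begin{proof}
Fix $x$ and write $\Gamma(y)=\EE|tG(x,y)|^{1/4}$. This is finite by Lemma~\ref{lem:apriori}. The resolvent identity $tG=t\widetilde G+(tG)\one_S(t\widetilde G)$ and Lemma~\ref{lem:gap} give
\begin{equation}\label{eq:expansion}
 \Gamma(y)\le be^{-2\mu|x-y|_1}
 +b\sum_{u\in\Lambda}e^{-2\mu|u-y|_1}\,\EE\bigl[\one_S(u)|tG(x,u)|^{1/4}\bigr].
\end{equation}

Fix $u$ and let $U=\{v\in\Z^d:|v-u|_\infty<L\}$. The event $\{u\in S\}$ depends only on the variables in $U$. By Lemma~\ref{lem:rare}, its probability is at most
\[
 p_t:=L^{2d}\exp\bigl(-2\beta^2/(J\eta^\kappa)\bigr).
\]
Replace the variables in $U$ by independent copies, and denote the resulting matrices by $\Xi'$ and $G'$. From $G=G'+G'g(\Xi'-\Xi)G$ we obtain
\[
 |tG(x,u)|^{1/4}\le\sum_{v\in U\cap\Lambda}|tG'(x,v)|^{1/4}\bigl(1+|gG(v,u)|\bigr)^{1/4}.
\]
Multiply by $\one_S(u)$ and average first over the original variables in $U$, on which $G'$ does not depend. The Cauchy--Schwarz inequality and Lemma~\ref{lem:apriori} give
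\[
 \EE_U\bigl[\one_S(u)(1+|gG(v,u)|)^{1/4}\bigr]\le\sqrt{7p_t}.
\]
Since $G'$ has the same law as $G$, it follows that
\begin{equation}\label{eq:resampling}
 \EE\bigl[\one_S(u)|tG(x,u)|^{1/4}\bigr]\le\sqrt{7p_t}\sum_{v\in U\cap\Lambda}\Gamma(v).
\end{equation}

Let $\Phi=\max_{y\in\Lambda}e^{\mu|x-y|_1}\Gamma(y)<\infty$. For $v\in U$ we have $\mu|u-v|_1\le d/16$, and hence
$e^{\mu|x-y|_1}\Gamma(v)\le e^{d/16}e^{\mu|u-y|_1}\Phi$.
Also $|U|\le(2L)^d$ and $\sum_re^{-\mu|r|_1}\le(33L)^d$. Inserting \eqref{eq:resampling} into \eqref{eq:expansion} therefore yields
\[
 \Phi\le b+b\,e^{d/16}(66L^2)^d\sqrt{7p_t}\;\Phi .
\]
As $t\downarrow0$, we have $L=O(1/t)$, whereas $p_t$ vanishes faster than every power of $t$. Choose $t_a$ so that the coefficient of $\Phi$ on the right is at most $1/2$ for $t\le t_a$. Then $\Phi\le2b$.
\end{proof}

\section{Spectral and dynamical localisation}\label{sec:localisation}

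We state the main theorem and deduce it from Proposition~\ref{prop:FM}.

\subsection{The localisation theorem}

\begin{theorem}[Band-edge localisation without symmetry]\label{thm:main}
Fix $a\in(0,1/2)$. There are $W_a,\nu_a>0$, depending only on $a$ and $D$, such that the following holds for every $W>0$. Put
\[
 \overline W=\min\{W,W_a\},\qquad I_W=\Bigl(\frac{c_M}{1+a\overline W},\,c_M\Bigr),
 \qquad A_W=(1+W)b,\qquad \nu_W=\nu_a\overline W,
\]
where $b=(12/(1-2a))^{1/4}$ as above.
\begin{enumerate}
\item For every $\Lambda\subset\Z^d$, finite or infinite, and all $x,y\in\Lambda$,
\begin{equation}\label{eq:main}
 \EE Q_\Lambda(x,y;I_W)\le A_We^{-\nu_W|x-y|_1}.
\end{equation}
In particular, $\EE\sup_{\tau\in\R}|\ip{\delta_x}{e^{-i\tau H}\one_{I_W}(H)\delta_y}|$ obeys the same bound.
\item Almost surely, $H$ has simple pure point spectrum in $I_W$, and every eigenfunction $\psi$ with eigenvalue in $I_W$ satisfies
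\[
 \sup_{x\in\Z^d}e^{\nu|x-y|_1}|\psi(x)|<\infty
 \qquad\text{for all }0<\nu<\nu_W\text{ and }y\in\Z^d.
\]
\end{enumerate}
\end{theorem}

\subsection{Variation of one material factor}

The next two lemmas use only that $C_\Lambda$ is deterministic, bounded, real, and symmetric. Let $\Sigma_y$ be the set of eigenvalues of the operator obtained from $H_\Lambda$ by deleting the row and column $y$. This set is countable and does not depend on $m_y$.

\begin{lemma}[Simplicity]\label{lem:simple}
Let $\Lambda$ be finite or infinite. Almost surely, if $H_\Lambda\psi=E\psi$ with $\psi\in\ell^2(\Lambda)$, $E>0$, and $\psi(y)\ne0$, then $E\notin\Sigma_y$. Consequently, all positive eigenvalues of $H_\Lambda$ are almost surely simple.
\end{lemma}

\begin{proof}
Fix all variables except $m_y$. Suppose that $C_\Lambda q=EMq$ and $C_\Lambda q'=EM'q'$, where $M$ and $M'$ differ only at $y$. Then
\[
 0=\ip{q'}{C_\Lambda q}-\ip{C_\Lambda q'}{q}=E(m_y-m_y')\,\overline{q'(y)}\,q(y).
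\]
Thus a given $E>0$ has an eigenvector that is nonzero at $y$ for at most one value of $m_y$. Since $\Sigma_y$ is countable, only countably many values of $m_y$ are exceptional. Fubini's theorem and a union over $y$ prove the first assertion.\footnote{The exceptional configurations form a Borel set. Indeed, consider the tuples $(\xi,E,\psi,\psi')$ in which $\psi$ and $\psi'$ solve the eigenvalue equations on $\Lambda$ and $\Lambda\setminus\{y\}$, lie in the weakly compact unit balls, and satisfy $1/k\le E\le k$ and $|\psi(y)|,|\psi'(x)|\ge1/k$. They form a compact set. Project it onto $\xi$ and take the union over $k$, $x$, and $y$.}

Suppose that an eigenspace has dimension at least two, and choose $y$ at which one of its vectors is nonzero. It also contains a nonzero vector vanishing at $y$, so its eigenvalue belongs to $\Sigma_y$. For a positive eigenvalue this contradicts the first assertion.
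\end{proof}

For finite $\Lambda$, let $(E_j,\psi_j)$ be orthonormal eigenpairs of $H_\Lambda$, and put $q_j=M^{-1/2}\psi_j$. With $f$ from \eqref{eq:phi}, define
\[
 \mathcal F_y=\{E>0:\ E\notin\Sigma_y,\ 1\le f(E)\le1+W\}.
\]

\begin{lemma}[Spectral averaging]\label{lem:averaging}
If $\Lambda$ is finite and $F\ge0$ is a Borel function independent of $m_y$, then
\[
 \EE_y\sum_{E_j>0}|q_j(y)|^2F(E_j)=\int_{\mathcal F_y}F(E)\frac{\dd E}{EW}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple}, only eigenvalues outside $\Sigma_y$ contribute. For $E\notin\Sigma_y$, every solution of $\mathscr A_\Lambda q=0$ has the form $q=q(y)\phi_E$. By \eqref{eq:Schur}, such an $E>0$ is an eigenvalue exactly when $f(E)=m_y$. At that point, differentiate the first identity in \eqref{eq:Schur} with respect to $E$ and pair it with $\phi_E$. The result is $\ip{\phi_E}{M\phi_E}=-Ef'(E)$, so $f'<0$ on $\mathcal F_y$. Since $\ip{q_j}{Mq_j}=1$, the sum in the lemma equals
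\[
 \sum_{E\in\mathcal F_y:\ f(E)=m_y}\frac{F(E)}{E\,|f'(E)|}.
\]
Integrate against $\mathrm dm_y/W$, and substitute $m_y=f(E)$ on each interval of monotonicity of the rational function $f$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Finite volume.}
Let $\Lambda$ be finite, $I\subset(0,\infty)$, and $0<\vartheta<1$. For $E\in\mathcal F_y$ we have $|m_y-f(E)|\le W$, so \eqref{eq:Schur} gives $|\phi_E(x)|\le EW|G(x,y)|$ for almost every $m_y$. Lemma~\ref{lem:averaging}, with $F(E)=\one_I(E)|\phi_E(x)|^\vartheta$, now yields
\[
 \EE\sum_{E_j\in I}|q_j(y)|^{2-\vartheta}|q_j(x)|^\vartheta
 \le\int_I(EW)^{\vartheta-1}\,\EE|G(x,y)|^\vartheta\dd E.
\]
The right side is symmetric in $x$ and $y$. Moreover,
$Q_\Lambda(x,y;I)\le(1+W)\sum_{E_j\in I}|q_j(x)q_j(y)|$, and $2uv\le u^{2-\vartheta}v^\vartheta+u^\vartheta v^{2-\vartheta}$ for $u,v\ge0$. Hence
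\begin{equation}\label{eq:Q-from-G}
 \EE Q_\Lambda(x,y;I)\le(1+W)\int_I(EW)^{\vartheta-1}\,\EE|G(x,y)|^\vartheta\dd E.
\end{equation}

Take $W_a=t_a/c_M$, $E_-=c_M/(1+a\overline W)$, and $t=\overline WE_-\le t_a$. Then $|I_W|=c_M-E_-=at$, and every $E\in I_W$ satisfies \eqref{eq:range}. Proposition~\ref{prop:FM} and \eqref{eq:Q-from-G}, with $\vartheta=1/4$, give
\[
 \EE Q_\Lambda(x,y;I_W)\le(1+W)\,at\cdot t^{-3/4}\cdot2b\,t^{-1/4}e^{-\mu|x-y|_1}\le A_We^{-\mu|x-y|_1}.
\]
Finally, $\mu\ge\beta t/(32T_1)$ and $t\ge\overline Wc_M/(1+aW_a)$. Thus $\mu\ge\nu_a\overline W$ with $\nu_a>0$ independent of $W$.

\medskip\noindent\emph{Infinite volume.}
Let finite sets $\Lambda_k$ increase to $\Lambda$. The zero extensions of $H_{\Lambda_k}$ are uniformly bounded and converge strongly to $H_\Lambda$. The same holds for continuous functions of these operators, so $Q_\Lambda\le\liminf_kQ_{\Lambda_k}$. Fatou's lemma proves \eqref{eq:main}. The dynamical bound follows by taking $F(E)=e^{-i\tau E}\one_{I_W}(E)$ in \eqref{eq:Q}.

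\medskip\noindent\emph{Spectral consequences.}
Write $Q(x,y)=Q_{\Z^d}(x,y;I_W)$. By \eqref{eq:main} and a countable intersection, almost surely
\begin{equation}\label{eq:summable}
 \sum_xe^{\nu|x-y|_1}Q(x,y)<\infty\qquad\text{for all }y\text{ and all }\nu<\nu_W.
\end{equation}
Let $\varphi$ be the component of $\one_{I_W}(H)\delta_y$ in the continuous spectral subspace. For every $T>0$,
\[
 \|\varphi\|^2=\sum_x\frac1T\int_0^T|\ip{\delta_x}{e^{-i\tau H}\varphi}|^2\dd\tau .
\]
Wiener's theorem states that $T^{-1}\int_0^T|\widehat\sigma|^2\to0$ as $T\to\infty$ for every finite complex measure $\sigma$ without atoms. Each summand therefore tends to zero, and it is bounded by $Q(x,y)^2\le Q(x,y)$. Dominated convergence gives $\varphi=0$. As $y$ is arbitrary, the spectrum in $I_W$ is pure point.

The eigenvalues are simple by Lemma~\ref{lem:simple}. For a normalised eigenfunction $\psi$ with eigenvalue $E\in I_W$, the choice $F=\one_{\{E\}}$ in \eqref{eq:Q} gives $|\psi(x)\psi(y)|\le Q(x,y)$. The decay follows from \eqref{eq:summable} at a site $y$ where $\psi(y)\ne0$, and then at every $y$ by the triangle inequality.
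\end{proof}

\part{Finite resonator clusters}\label{part:finite}

\section{Finite capacitance matrices}\label{sec:finite}

The finite-cluster theorem needs two more deterministic facts: uniformity in the contrast $\delta$, and a comparison between truncated and finite matrices. In \cite{AFJQU} both rest on work of Ammari, Du, Fu, Jing, and Melcher. We prove the versions that we use.

\subsection{Uniformity in the contrast}

For $0<\delta\le1$, define
\[
 c_\delta(\alpha)=\frac1{|D|}\min\Bigl\{\int_Y(\delta^{-1}\one_D+\one_{Y\setminus D})|\nabla u|^2:\ u\in H^1_\alpha(Y),\ \fint_Du=1\Bigr\},
\]
and let $c_\delta=c$ when $\delta=0$. Denote the associated convolution operator by $C_\delta$ and the maximum of the symbol by $c_{M,\delta}$.

\begin{proposition}\label{prop:contrast}
Theorem~\ref{thm:main} holds for $C_\delta$, with $c_{M,\delta}$ in place of $c_M$ and with $W_a,\nu_a$ independent of $\delta\in[0,1]$. The numbers $c_{M,\delta}$ lie between two positive constants.
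\end{proposition}

\begin{proof}
Let $v\mapsto\widetilde v\in H^1_0(Y)$ be a bounded linear extension of the mean-zero functions in $H^1(D)$, and put $\sigma=\sqrt\delta$. For $\delta>0$ the competitors are $\chi+e^{i\alpha\cdot x}w+\sigma\widetilde v$, with $w\in\mathscr H$. Their energy is $\|\nabla\chi+\mathcal T_{\alpha,\sigma}(w,v)\|^2$, where
\[
 \mathcal T_{\alpha,\sigma}(w,v)=\mathcal T_\alpha w+(\one_D+\sigma\one_{Y\setminus D})\nabla\widetilde v.
\]
At $\sigma=0$ this expression is minimised with $v=0$, and the minimum is $|D|c(\alpha)$. For every real $\sigma$ the operator $\mathcal T_{\alpha,\sigma}$ is bounded below: its restriction to $D$ controls $v$, and then $\mathcal T_\alpha$ controls $w$. Formula \eqref{eq:least-squares} shows that $c_{\sigma^2}(\alpha)$ is jointly real analytic in a neighbourhood of $Y^*\times[0,1]$. Each symbol vanishes exactly at $\alpha=0$, as before.

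Compactness now gives the bounds on $c_{M,\delta}$, and a common complex strip on which the symbols are uniformly bounded. The first estimate in \eqref{eq:inputs} is therefore uniform. For the second, apply the Weierstrass argument of Proposition~\ref{prop:symbol} to $\lambda-c_{\sigma^2}(\alpha)$, counting $\sigma$ and $\lambda$ among the other variables. A finite cover of $Y^*\times[0,1]\times[0,\max_\delta c_{M,\delta}]$ gives common values of $\kappa$ and $J$. Part~\ref{part:infinite} uses nothing else about the symbol, and we may take $W_a=t_a/\max_\delta c_{M,\delta}$.
\end{proof}

From now on $\delta\in[0,1]$ is fixed and suppressed. All constants are independent of it.

\subsection{The boundary comparison}

For finite $\Lambda$, the finite capacitance matrix is defined by
\begin{equation}\label{eq:finite}
 \ip q{C^f_\Lambda q}=\frac1{|D|}\min\Bigl\{\int_{\R^d}a_\Lambda|\nabla U|^2:\ \fint_{D+n}U=q_n\text{ for }n\in\Lambda\Bigr\}.
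\end{equation}
Here $U\in H^1_{\rm loc}(\R^d)$ has square-integrable gradient, and $U\in L^6$ if $d=3$. The weight $a_\Lambda$ equals $\delta^{-1}$ on the resonators $D+n$, $n\in\Lambda$, and one elsewhere. When $\delta=0$, the weight is one and $U$ must be constant on each of these resonators.

By the Floquet transform and Parseval's identity, $\ip q{Cq}$ is the same minimum with $\Lambda=\Z^d$ and $U\in H^1(\R^d)$. Removing resonators removes constraints and lowers the weight. Hence $0\le C^f_\Lambda\le C_\Lambda$. Let $d_\Lambda(n)$ be the $\ell^\infty$ distance from $n$ to $\Z^d\setminus\Lambda$, and put
\[
 \partial_r\Lambda=\{n\in\Lambda:d_\Lambda(n)\le r\},\qquad
 H^f_\Lambda=M_\Lambda^{-1/2}C^f_\Lambda M_\Lambda^{-1/2},\qquad T=H_\Lambda-H^f_\Lambda .
\]

\begin{lemma}\label{lem:boundary}
We have $0\le T\le c_M$ and $\|T\delta_n\|\le K_0e^{-\gamma_0d_\Lambda(n)}$, with $K_0,\gamma_0>0$ depending only on $D$.
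\end{lemma}

\begin{proof}
The first assertion follows from the ordering above and $M\ge\Id$. It gives
$\|T\delta_n\|^2\le c_MT(n,n)\le c_M\mathcal R$, where $\mathcal R=(C_\Lambda-C^f_\Lambda)(n,n)$.
We estimate $\mathcal R$ by the hole-filling device of Widman \cite{Widman}.

Let $U$ be the minimiser in \eqref{eq:finite} for $q=\delta_n$. Let $\mathcal E_k$ be its weighted energy in the cells $Y+m$ with $|m-n|_\infty\ge k$, so that $\mathcal E_0=|D|C^f_\Lambda(n,n)\le|D|c_M$. For $1\le k<d_\Lambda(n)$, let the cutoff $\theta$ equal one on the cells with $|m-n|_\infty<k$, and decrease linearly to zero at distance $\dist(D,\partial Y)$ from them. It vanishes on all the other resonators, so $\theta U$ is a competitor for the infinite crystal.

In each cell with $|m-n|_\infty=k$, the function $U$ has mean zero on the resonator. By \eqref{eq:Poincare}, the energy of $\theta U$ in this layer is at most $C_1(\mathcal E_k-\mathcal E_{k+1})$, with $C_1\ge2$ depending only on $D$. Therefore
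\[
 0\le|D|\,\mathcal R\le C_1(\mathcal E_k-\mathcal E_{k+1})-\mathcal E_k .
\]
This gives both $\mathcal E_{k+1}\le(1-C_1^{-1})\mathcal E_k$ and $|D|\mathcal R\le C_1\mathcal E_k$. Iterate the first inequality, and use the second at $k=d_\Lambda(n)-1$. The case $d_\Lambda(n)=1$ follows from $\|T\|\le c_M$.
\end{proof}

\section{Localisation of finite-cluster modes}\label{sec:cluster}

As in \cite[Section~15]{AFJQU}, we match modes of $H_\Lambda$ centred far from the boundary with modes of $H^f_\Lambda$. The eigenvalue spacing comes from interlacing, an idea of Combes, Germinet, and Klein \cite{CGK}. Since $I_W$ reaches the top of the spectrum, the inequality $H^f_\Lambda\le H_\Lambda$ suffices to count the unmatched modes.

\begin{theorem}[Concentration of individual modes]\label{thm:cluster}
Fix $a\in(0,1/2)$, $W>0$, and $p>0$. There are $C_p,R_p<\infty$ such that the following holds for every $\delta\in[0,1]$ and every finite $\Lambda$ with $N=|\Lambda|\ge2$. Put $r=R_p\log N$. With probability at least $1-C_pN^{-p}$:
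\begin{enumerate}
\item every normalised eigenvector $\psi_j$ of $H_\Lambda$ with eigenvalue in $I_W$ has a centre $n_j\in\Lambda$ such that $|\psi_j(n)|\le N^{p+5/2}e^{-\nu_W|n-n_j|_1}$ for all $n\in\Lambda$;
\item with at most $2|\partial_{3r}\Lambda|$ exceptions, each normalised eigenvector $\psi^f$ of $H^f_\Lambda$ with eigenvalue in $I_W$ is, up to a phase, within $3N^{-p-5}$ of some $\psi_j$, and
\[
 \sum_{|n-n_j|_1>r}|\psi^f(n)|^2\le N^{-p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $I_W=(E_-,c_M)$, $h=N^{-p-2}$, and $\eta_N=N^{-2p-7}$. By enlarging $C_p$, we may assume that $\eta_N\le E_-/2$. Almost surely all $m_n>1$, so both spectra lie below $c_M$.

\medskip\noindent\emph{Step 1: modes of the truncated matrix.}
By Markov's inequality, the bounds $Q_\Lambda(x,y;I_W)\le N^{p+2}e^{-\nu_W|x-y|_1}$ hold for all $x,y\in\Lambda$, except with probability at most $A_WN^{-p}$. Choose $n_j$ with $|\psi_j(n_j)|\ge N^{-1/2}$. Simplicity gives $|\psi_j(n)\psi_j(n_j)|\le Q_\Lambda(n,n_j;I_W)$, which proves (1).

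Call $\psi_j$ \emph{interior} if $d_\Lambda(n_j)>2r$. In that case every site $n$ satisfies $|n-n_j|_1>r$ or $d_\Lambda(n)>r$. By (1) and Lemma~\ref{lem:boundary}, we can therefore choose $R_p$ so that
\begin{equation}\label{eq:quasimode}
 \|\one_{\{|n-n_j|_1>r\}}\psi_j\|\le\eta_N,
 \qquad
 \|T\psi_j\|\le\sum_n|\psi_j(n)|\,\|T\delta_n\|\le\eta_N .
\end{equation}
The first bound holds for all the modes in (1), and the second for the interior ones. Each mode that is not interior has at least half of its mass in $\partial_{3r}\Lambda$. By orthonormality there are at most $2|\partial_{3r}\Lambda|$ of them.

\medskip\noindent\emph{Step 2: spacing.}
Call an eigenvalue $E^f_k\ge E_-/2$ of $H^f_\Lambda$ \emph{crowded} if it is within $h$ of $E_-$ or of another eigenvalue. Let $\Sigma_y$ now be the spectrum of $H^f_\Lambda$ with the row and column $y$ deleted. By Cauchy interlacing, a crowded eigenvalue belongs, for every $y$, to
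\[
 \mathcal Z_y=\{E\ge E_-/2:\ \dist(E,\Sigma_y\cup\{E_-\})\le h\}.
\]
This set is independent of $m_y$ and has measure at most $2Nh$. By Lemma~\ref{lem:averaging} for the matrix $C^f_\Lambda$, the expected number of crowded eigenvalues is at most
\[
 \sum_{y\in\Lambda}\EE\sum_k|\psi^f_k(y)|^2\one_{\mathcal Z_y}(E^f_k)\le\frac{4(1+W)}{WE_-}N^2h=O(N^{-p}).
\]
We may thus assume that there are none.

\medskip\noindent\emph{Step 3: matching.}
Let $\psi_j$ be interior. Then $\|(H^f_\Lambda-E_j)\psi_j\|\le\eta_N$, so $H^f_\Lambda$ has an eigenvalue $E^f_k$ within $\eta_N$ of $E_j$. It is not crowded. Hence it lies in $I_W$, and all other eigenvalues are at distance at least $h/2$ from $E_j$. The component of $\psi_j$ orthogonal to $\psi^f_k$ consequently has norm at most $2\eta_N/h=2N^{-p-5}$. After a change of phase, $\|\psi^f_k-\psi_j\|\le3N^{-p-5}$. The tail bound for $\psi^f_k$ follows from \eqref{eq:quasimode}.

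Two orthonormal vectors cannot both be this close to one line, so the matching is injective. Since $H^f_\Lambda\le H_\Lambda$, the min--max principle shows that $H^f_\Lambda$ has no more eigenvalues above $E_-$ than $H_\Lambda$ has. The number of unmatched modes in $I_W$ is therefore at most the number of modes in (1) that are not interior.
\end{proof}

\subsection{Localisation as the cells shrink}

Let $\Omega$ be a bounded Lipschitz domain, let $\Lambda=\{n:\varepsilon(n+\overline Y)\subset\Omega\}$, and take $\delta=\varepsilon^2$ or $\delta=0$. Then $N\asymp\varepsilon^{-d}$. The cells indexed by $\partial_{3r}\Lambda$ lie within $O(\varepsilon r)$ of $\partial\Omega$, so their number is $O(\varepsilon^{1-d}r)$.

By Theorem~\ref{thm:cluster}, with probability at least $1-C_pN^{-p}$, all but $O(\varepsilon^{1-d}\log(1/\varepsilon))$ modes in $I_W$ have mass at most $N^{-p}$ outside a ball of physical radius $O(\varepsilon\log(1/\varepsilon))$. For the normalised amplitudes $q/\|q\|$ this mass is at most $(1+W)N^{-p}$, because $\Id\le M\le1+W$. The width of $I_W$ is bounded below independently of $\varepsilon$, by Proposition~\ref{prop:contrast}. This is \cite[Theorem~15.3]{AFJQU} for the edge and weak-disorder windows.

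\begin{remark}[Large disorder]
That theorem also covers prescribed intervals at large disorder. For these, the site-deletion argument of \cite{AM}, used in \cite[Section~4]{AFJQU}, replaces Proposition~\ref{prop:FM}. Let $0<\vartheta<1$, $\mu>0$, and $E\ge E_0>0$. By \eqref{eq:Schur},
\[
 \EE_y|G(x,y)|^\vartheta\le k_\vartheta|\phi_E(x)|^\vartheta,
 \qquad k_\vartheta=\frac{2^\vartheta}{(1-\vartheta)(E_0W)^\vartheta}.
\]
Suppose that $k_\vartheta\sum_{n\ne0}|c_n|^\vartheta e^{\mu|n|_1}\le q_*<1$, which is the disorder condition of \cite{AFJQU}. Formula \eqref{eq:phi} and induction on $|\Lambda|$ give
$\sum_xe^{\mu|x-y|_1}\EE|G(x,y)|^\vartheta\le k_\vartheta/(1-q_*)$.
Then \eqref{eq:Q-from-G} gives exponential decay of the correlator on $(E_0,c_M)$. The remaining arguments for Theorems~\ref{thm:main} and~\ref{thm:cluster} apply to this interval unchanged, and their conclusions pass to its subintervals.
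\end{remark}

\section{Concluding remarks}

We have proved band-edge localisation for the random capacitance operator, and concentration of the modes of finite clusters, for resonators with no symmetry. Part~\ref{part:infinite} uses the symbol only through \eqref{eq:inputs}. Theorem~\ref{thm:main} therefore holds in every dimension for every nonnegative, even, nonconstant real-analytic symbol, even if the maximum is degenerate or is attained along a hypersurface.

The restriction $a<1/2$ comes from the mean of $\xi_n$, around which Lemma~\ref{lem:rare} is centred. The argument gives no information below the mean-material edge $c_M/(1+W/2)$ at weak disorder, and we do not claim that the decay rate is optimal. As in \cite{AFJQU}, the results concern the capacitance model and leave the unmatched finite-cluster modes unclassified.

\end{document}
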